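\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bdd}{\operatorname{bdd}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Groupoids, hypergraphs, and amalgamation]{Groupoids, hypergraphs, and the failure of amalgamation in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

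\begin{document}

\begin{abstract}
We show that a simple theory fails $4$-existence if and only if it defines a tetrahedron-free hypergraph containing the generic one, or has a non-eliminable hyperdefinable groupoid with compact abelian binding group. This proves a dichotomy proposed by Goodrick, Kim, and Kolesnikov, and extends Hrushovski's analysis from stable theories to all simple theories. The first failure of amalgamation in any higher dimension has the same description, with cocycles in place of groupoids.

The main tool is a strengthening of the Independence Theorem that holds in every simple theory: over a model, every compatible independent system of types indexed by a tetrahedron-free $3$-hypergraph can be amalgamated.
\end{abstract}

\maketitle

\section*{Introduction}

The Independence Theorem of Kim and Pillay \cite{KP,HKP} says that, in a simple theory, a triangle with three prescribed edges can be filled. This is the property of $3$-existence. The next property, $4$-existence, asks for a tetrahedron with four prescribed faces. It was used in \cite{DKM} to obtain a hyperdefinable group from the group configuration, and it is known to fail for two different reasons. Hrushovski \cite{Hr} showed that a stable theory fails $4$-existence exactly when it has a non-eliminable definable groupoid; an explicit groupoid was constructed in \cite{GK}. In the generic tetrahedron-free hypergraph, which is simple and unstable, the property fails because the tetrahedron is forbidden \cite{KKT}.

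In the introduction to \cite{GKK}, Goodrick, Kim, and Kolesnikov proposed that every failure of $4$-existence in a simple theory should come, in a suitable sense, from one of these two objects. They proved that such a theory fails either the boundary property $B(3)$ or $(4,1)$-amalgamation. They also found an obstacle to going further: without stability, a failure of $B(3)$ need not produce a groupoid. Their later work on homology groups and polygroupoids \cite{GKK2,GKK3,GKK4} describes the obstructions to amalgamation in stable theories. Hypergraph patterns and amalgamation have also been studied in connection with Keisler's order \cite{U}.

We prove the proposed dichotomy for all simple theories. The two cases are separated by asking whether the base of an amalgamation problem can be enlarged to a model; if it can, we say that the problem \emph{lifts}. For any simple $T$ we obtain the following.
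\begin{enumerate}
\item[(a)] $T$ fails $4$-existence over some model if and only if a formula of $T$ defines a tetrahedron-free hypergraph in which the generic one embeds (Theorem~\ref{hypergraph}).
\item[(b)] Some $4$-amalgamation problem over $A$ does not lift if and only if there is a non-eliminable hyperdefinable groupoid over $A$ with compact abelian binding group (Theorem~\ref{groupoid}).
\end{enumerate}
Thus $T$ has $4$-existence exactly when neither object occurs (Corollary~\ref{main}). We assume neither lowness nor elimination of hyperimaginaries. If $T$ has $k$-existence for all $k<n$, the same results hold for $n$-existence, with $K_n$-free $(n-1)$-hypergraphs in (a) and continuous cocycles in (b).

Both parts rest on Section~2. There we show that, over a model, every triangle has a \emph{free} filling: one that is compatible with any three further faces that close it up to a tetrahedron. In the tetrahedron-free hypergraph the free filling is the non-edge. The point is that every simple theory has such fillings. It follows that a two-dimensional system of types over a model can be amalgamated whenever it contains no hollow tetrahedron (Theorem~\ref{flag}).

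The key case is the boundary of a bipyramid, a sphere with five vertices. We alter this sphere by bistellar moves until one of its vertices realizes a coheir over the others, and use the Independence Theorem to undo each move. The moves are those of Pachner \cite{Pa}, and the collapses are those of Wegner \cite{We}. The argument was suggested by the theorem of Matveev and Piergallini on $2$--$3$ moves (see \cite{Ma}), in which the single tetrahedron is also the exceptional case. Coheirs were used for amalgamation over models of stable theories in \cite{DKM}.

Section~3 proves (a). In Section~4 we attach a compact abelian homotopy group to the problems that do not lift, in the spirit of the Hurewicz correspondence of \cite{GKK4}. Section~5 turns this group into a groupoid, and Section~6 gives examples.

\section{Systems of closed sets}

Throughout, $T$ is a complete simple theory with monster model $\C$, and we work in $\C^{heq}$. A \emph{closed} set is a boundedly closed set. We call the closed set $\bdd(M)=\dcl(M)$, for $M\prec\C$, a \emph{model}. We use the following standard facts \cite{HKP,Wa}. The Independence Theorem holds over closed sets. Types over closed sets are Lascar strong types. Spaces of types of hyperimaginaries are compact Hausdorff. Independence of tuples with prescribed complete types over the base is type-definable.

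A \emph{complex} is a finite family of finite sets, its \emph{faces}, closed under subsets. Its \emph{rank} is the largest size of a face. We identify a set $s$ with the complex of all its subsets, and write $\partial s$ for the complex of its proper subsets. The join of complexes on disjoint vertex sets is $K*L=\{\sigma\cup\tau\mid\sigma\in K,\ \tau\in L\}$. For a vertex $y$ of $K$, the faces omitting $y$ form the complex $K\setminus y$, and $\lk(y)=\{\sigma\in K\setminus y\mid\sigma\cup y\in K\}$. We omit braces around singletons and put $n=\{0,\dots,n-1\}$.

\begin{definition}
A \emph{system} on $K$ over a closed set $A$ is a closed independent functor $\A$ on $K$, in the sense of \cite{GKK}, with $\A(\emptyset)=A$. That is, it consists of closed sets $\A(\sigma)$ and commuting elementary maps $\A_{\tau,\sigma}:\A(\tau)\to\A(\sigma)$ over $A$, for $\tau\subseteq\sigma\in K$. We write $\A_\sigma(\tau)$ for the image of $\A_{\tau,\sigma}$, and require that the sets $\A_\sigma(i)$, $i\in\sigma$, be independent over $A$ and have bounded closure $\A(\sigma)$.

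A \emph{realization} of $\A$ is an extension to the full simplex on the vertices of $K$. A system on $\partial s$ with $|s|=k$ is a \emph{$k$-problem}, and its realizations are its \emph{solutions}. The theory has \emph{$k$-existence} if every $k$-problem has a solution. A \emph{cone} on $\A$ is an extension to $c*K$, where $c$ is a new vertex, the \emph{apex}.
\end{definition}

The \emph{localization} of $\A$ at a face $t$ is the system $\sigma\mapsto\A(\sigma\cup t)$ over $\A(t)$, defined for faces $\sigma$ disjoint from $t$ with $\sigma\cup t\in K$. In a system on a simplex we may group several vertices into one, or shrink a vertex to a closed subset containing the base. We do this without comment.

\medskip
\noindent\textbf{Convention.} \emph{We fix $d\ge3$, put $n=d+1$, and assume that $T$ has $k$-existence for all $k\le d$. For $n=4$ this holds in every simple theory.}

\begin{lemma}\label{basic}
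\begin{enumerate}
\item If $K\subseteq L$ and all faces in $L\setminus K$ have at most $d$ vertices, then every system on $K$ extends to $L$.
\item If $2\le|s|\le d$, then every system on $\partial s*t$ is realizable.
\item If $|s|=n$, then every system on a proper subcomplex of $\partial s$ extends to $s$.
\item Every system of rank less than $d$ is realizable.
\item Let $\A$ have rank at most $d$, let $y$ be a vertex, and let $B\supseteq\A(y)$ be closed. Then $\A$ embeds naturally in a system $\A'$ with $\A'(y)=B$ that agrees with $\A$ on the faces omitting $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the faces in order of size. For (2), localize at $t$. For (3), let $s\setminus i$ be a missing face, extend to $i*\partial(s\setminus i)$ by (1), and apply (2).

We prove (4) by induction on the number of vertices, for all bases at once. Choose a vertex $y$, extend the system to $y*(K\setminus y)$ by (1), and realize the localization at $y$.

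For (5), realize the localization at $y$ inside $\C$ by (4), independently from $B$ over $\A(y)$. Let $\A'(y\cup\sigma)$ be the bounded closure of $B$ together with the image of $\A(y\cup\sigma)$.
\end{proof}

We refer to (5) as \emph{enlarging} the vertex $y$. A realization of $\A'$ restricts to a realization of $\A$.

\begin{lemma}\label{collapse}
Let $\A$ be a system on $K$, and let $t$ be a face with $2\le|t|<d$ that lies in a unique maximal face $\tau$. Let $K'$ consist of the faces not containing $t$. If $\A\restriction K'$ is realizable, then so is $\A$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set; we may assume $V\ne\tau$. Let $\B$ realize $\A\restriction K'$. The simplices $\A\restriction\tau$ and $\B\restriction(V\setminus i)$, for $i\in t$, agree on their intersections. If we group $V\setminus\tau$ into one vertex $w$, they form a system on $\partial(t\cup w)*(\tau\setminus t)$. This is realizable by Lemma~\ref{basic}(2). Every face of $K$ is contained in $\tau$ or omits an element of $t$, so the realization extends $\A$.
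\end{proof}

Over a model, coheirs give cones. We need these cones to be functorial on bounded closures.

\begin{lemma}\label{coheir}
Let $M\subseteq E$ be models. There is a functor $\Phi$ on the category of closed sets containing $M$, with elementary maps over $M$, and there are natural inclusions $B\subseteq\Phi(B)$, such that $\Phi(M)$ is isomorphic to $E$ over $M$, $\Phi(M)$ is independent from $B$ over $M$, and $\Phi(B)=\bdd(\Phi(M)\cup B)$.
\end{lemma}

\begin{proof}
Choose an ultrafilter $\U$ such that the type over $M$ of the real part of $E$ is realized by a tuple $v$ in $M^\U$. Regard $\C^\U$ as a submodel of a larger monster model, and put $\Phi(B)=\bdd(Bv)$. The type $\tp(v/\C)$ is finitely satisfiable in $M$, which gives the independence.

Given $j:B\to B'$, extend it to an automorphism $g$ of $\C$. The automorphism $g^\U$ of $\C^\U$ extends $g$ and fixes $v$. It acts on $\Phi(B)\subseteq\dcl(\C^\U)$, and we let $\Phi(j)$ be this action. It suffices to check that $\Phi(j)$ does not depend on $g$, that is, that $g^\U$ fixes $\Phi(B)$ whenever $g$ fixes $B$. Since $B$ is closed, such a $g$ is a product of automorphisms each of which fixes some $N\prec\C$ with $B\subseteq\dcl(N)$. The ultrapower of such an automorphism fixes $N^\U$, and hence fixes $\bdd(Bv)\subseteq\dcl(N^\U)$.
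\end{proof}

For a system $\A$ over $M$, the assignment $x\cup\sigma\mapsto\Phi(\A(\sigma))$ is therefore a cone on $\A$ with apex $x$. We call it the \emph{standard cone}.

\section{Free solutions over models}

\subsection{Spheres with $d+2$ vertices}

\begin{proposition}\label{sphere}
Let $s$ and $t$ be disjoint sets with $|s|,|t|\ge2$ and $|s|+|t|=d+2$. Then every system on $\partial s*\partial t$ over a model is realizable.
\end{proposition}

\begin{proof}
Let $\A$ be the system, $M$ its base, and $V=s\cup t$. A \emph{position} is a partition of $V$ into two \emph{sides}, each with at least two elements, and so with at most $d$ elements. The sphere of a position consists of the subsets of $V$ that contain neither side. Its maximal faces, or \emph{facets}, are the sets $V\setminus\{i,j\}$ with $i$ and $j$ on opposite sides.

Suppose that we have a system in position $(s,t)$, with $|t|\ge3$ and $u\in t$. Put $t'=t\setminus u$. The faces inside $V\setminus u$ form the complex $\partial s*t'$. To \emph{move} $u$, extend the system to the simplex $V\setminus u$, and then discard all faces containing $t'$. The result is a system in position $(s\cup u,t')$. Before the discarding, $V\setminus u$ is the only maximal face containing $t'$. So by Lemma~\ref{collapse}, \emph{if the new system is realizable, then so is the old one}.

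The faces created by the move are the proper subsets of $V\setminus u$ that contain $s$. By Lemma~\ref{basic}(3), we may prescribe them in any compatible way, provided that we leave one new facet unspecified. Since $|V|\ge5$, every position can be reached from every other.

Fix $x\in V$, enlarge it to a model, and take $\Phi$ as in Lemma~\ref{coheir} with $\Phi(M)=\A(x)$. Call a face $x\cup\sigma$ \emph{standard} if the system on it is the standard cone on the system on $\sigma$. If $\sigma$ is present and all proper faces of $x\cup\sigma$ containing $x$ are standard, then $x\cup\sigma$ can be filled by a standard face. We shall make all faces containing $x$ standard.

\emph{Faces with fewer than $d$ vertices.} The face $\{x\}$ is standard. Let $2\le k<d$, and suppose that all faces containing $x$ with fewer than $k$ vertices are standard. In each move we can then make every new face containing $x$ with at most $k$ vertices standard, after first choosing the new faces of these sizes that omit $x$. Do this while passing through all positions that have a side with two elements. Every face with $k$ vertices contains such a side, so it is absent at some time. At the end, therefore, all faces containing $x$ with $k$ vertices are standard. By induction we reach a system in which all faces containing $x$ with fewer than $d$ vertices are standard. We preserve this in all later moves.

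\emph{Facets.} We make two observations about a move of $u\ne x$.
\begin{enumerate}
\item[(i)] If $u$ leaves the side of $x$, then all new facets containing $x$ can be made standard. Indeed, $V\setminus\{u,x\}$ is a new facet, and we leave it unspecified.
\item[(ii)] If $u$ joins the side of $x$, and all old facets containing $x$ and omitting $u$ are standard, then all new facets containing $x$ can be made standard. Indeed, $V\setminus\{u,x\}$ is an old facet, and we fill $V\setminus u$ with the standard cone on it.
\end{enumerate}
Go to a position in which the side of $x$ has $d$ elements. Using (i), move elements out until this side is $\{x,w\}$. At least one element $u$ has been moved, and the facet $V\setminus\{u,w\}$ is standard. It is the only facet containing $x$ and omitting $u$, so we can move $u$ back using (ii). Finally, move $w$ out using (i). The side of $x$ is now $\{x,u\}$. Each facet containing $x$ has the form $V\setminus\{u,j\}$ and was created in one of the last two moves, so it is standard.

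Put $r=V\setminus\{x,u\}$. The faces omitting $x$ form the complex $u*\partial r$, on which the system is realizable by Lemma~\ref{basic}(2). The standard cone on this realization realizes the whole system.
\end{proof}

\subsection{Free solutions}

Let $\B$ be a $d$-problem on $\partial\rho$. Up to isomorphism over $\B$, a solution is determined by the joint type of the images of the sets $\B(\sigma)$. The solutions therefore form a nonempty compact space $F(\B)$. A solution $p$ and a cone on $\B$ with apex $c$ together form an $n$-problem on $\partial(\rho\cup c)$. We say that they are \emph{compatible} if this problem has a solution.

\begin{definition}
A solution of a $d$-problem is \emph{free} if it is compatible with every cone on the problem.
\end{definition}

\begin{proposition}\label{free}
Every $d$-problem over a model has a free solution.
\end{proposition}

\begin{proof}
For a cone $c$ on $\B$, let $F_c\subseteq F(\B)$ be the set of solutions compatible with $c$. It is closed, because independence is type-definable. It is nonempty by Lemma~\ref{basic}(2). Two cones $c_1,c_2$ form a system on $\partial\{c_1,c_2\}*\partial\rho$, which is realizable by Proposition~\ref{sphere}. Grouping the two apexes in a realization gives a cone $c$ with $F_c\subseteq F_{c_1}\cap F_{c_2}$. By compactness, the intersection of all the sets $F_c$ is nonempty.
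\end{proof}

\begin{lemma}\label{cone}
Let $\A$ be a system over a model on a complex $K$ of rank at most $d$. Let $L\subseteq K$ have rank less than $d$, and suppose that $\partial\sigma\not\subseteq L$ for every $\sigma\in K$ with $|\sigma|=d$. Then every cone on $\A\restriction L$ extends to a cone on $\A$.
\end{lemma}

\begin{proof}
Let $c$ be the apex. Fill the faces $c\cup\tau$, for $\tau\in K\setminus L$ with $|\tau|<d$, in order of size, and use free solutions when $|\tau|=d-1$. If $\sigma\in K$ has $d$ elements, choose $\tau\subset\sigma$ with $|\tau|=d-1$ and $\tau\notin L$. The problem on $\partial(c\cup\sigma)$ consists of the free face $c\cup\tau$ and a cone on its boundary, so it has a solution.
\end{proof}

\begin{theorem}\label{flag}
Let $K$ be a complex of rank at most $d$ that has no subcomplex $\partial s$ with $|s|=n$. Then every system on $K$ over a model is realizable.
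\end{theorem}

\begin{proof}
We use induction on the number of vertices. Choose a vertex $y$ and enlarge it to a model. The system gives a cone with apex $y$ on $\lk(y)$. By the hypothesis on $K$, Lemma~\ref{cone} extends it to a cone on $K\setminus y$. The localization at $y$ is a system on $K\setminus y$ over a model, so it is realizable by induction. Its realization also realizes the original system.
\end{proof}

We shall also need to identify two vertices of a system.

\begin{lemma}\label{merge}
Let $\A$ be a system over a model on a complex $K$ of rank at most $d$, and let $a,a'$ be vertices with $\{a,a'\}\notin K$. Let $\sigma\mapsto\bar\sigma$ be the map onto the complex $\bar K$ obtained by identifying $a$ with $a'$. Then there are a system $\bar\A$ on $\bar K$ and natural embeddings $\A(\sigma)\to\bar\A(\bar\sigma)$. The new vertex is the closure of independent copies of $\A(a)$ and $\A(a')$, and the faces omitting it are unchanged.
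\end{lemma}

\begin{proof}
Put $L=\lk(a)\cup\lk(a')$. By Lemma~\ref{basic}(1), extend $\A$ to $a*L$ and to $a'*L$. By Lemma~\ref{cone}, the cone on $L$ with apex $a$ extends to a cone on $a'*L$. Now group $a$ and $a'$.
\end{proof}

\section{Failures over models and hypergraphs}

\begin{definition}
We say that $T$ \emph{has a generic $K_n$-free hypergraph} if some formula $\phi(x_1,\dots,x_d)$, with parameters and with the $x_i$ finite real tuples, defines a $d$-uniform hypergraph that has no clique on $n$ vertices and contains every finite $K_n$-free $d$-uniform hypergraph as an induced subhypergraph.
\end{definition}

By compactness, such a hypergraph contains the Fra\"iss\'e limit of the finite ones. For $n=4$ we say \emph{tetrahedron-free}.

To get a formula from an unsolvable problem, we must deal with two difficulties. The types of its faces may be jointly consistent, although they have no independent realization. Also, these types involve the closures of the smaller faces, and not only the vertices. The next two lemmas remove these difficulties.

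\begin{definition}
Let $1\le k<d$. An $n$-problem $\A$ on $\partial n$ is \emph{$k$-consistent} if there are elementary maps $h_\sigma$ on $\A(\sigma)$ over the base, for $|\sigma|\le k$ and for $|\sigma|=d$, such that $h_F\circ\A_{\sigma,F}=h_\sigma$ whenever $\sigma\subset F$, $|\sigma|\le k$, and $|F|=d$.
\end{definition}

A solution is the same as a witness of $(d-1)$-consistency in which the images of the vertices are independent. If $\A$ embeds naturally in a $k$-consistent problem, possibly over a larger base, then $\A$ is $k$-consistent.

\begin{lemma}\label{inconsistent}
If some $n$-problem over a model $M$ has no solution, then some $n$-problem over $M$ is not $(d-1)$-consistent.
\end{lemma}

\begin{proof}
Let $\A$ have no solution, and put $\rho=\{0,\dots,d-1\}$. Let $\pi(z,a)$ be the partial type over $M$ saying that $z$ and $a$ are the enumerated images of $\A(\{d\})$ and $\A(\rho)$ under some witness of $(d-1)$-consistency. If $\pi(z,a)$ holds, then $z$ and $a$ are dependent over $M$. By local character, no $z$ satisfies $\pi(z,a^j)$ for all terms $a^j$ of a sufficiently long $M$-independent sequence. By compactness, there is a finite $m$ such that this is already impossible for independent $a^1,\dots,a^m$.

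Glue $m$ copies of $\A$ along the vertex $d$. For $i=0,\dots,d-1$ in turn, use Lemma~\ref{merge} to identify the $m$ copies of the vertex $i$; no face ever contains two of them. We obtain an $n$-problem $\B$ in which $\B(\rho)$ contains the $m$ copies of $\A(\rho)$ as independent sets. A witness of $(d-1)$-consistency for $\B$ would give independent $a^1,\dots,a^m$ and one $z$ with $\pi(z,a^j)$ for all $j$.
\end{proof}

\begin{lemma}\label{descend}
Let $2\le k<d$. If some $n$-problem over a model is not $k$-consistent, then some $n$-problem over a model is not $(k-1)$-consistent.
\end{lemma}

\begin{proof}
Let $\A$ be the given problem. We enlarge its base once for each pair $\sigma\subset F$ with $|\sigma|=k$ and $|F|=d$. If $\A'$ is the current problem, form the cone on the simplex $\sigma$ given by
\[
c\cup\tau\longmapsto\A'(\tau\cup(F\setminus\sigma)),\qquad\tau\subseteq\sigma.
\]
Enlarge its apex to a model, extend it to a cone on $\A'$ by Lemma~\ref{cone}, and localize at the apex. Let $\B$ be the final problem, and regard $\A$ as contained in $\B$.

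For each pair $\sigma\subset F$ we have arranged an embedding $j:\A(F)\to\B(\sigma)$ such that $j\circ\A_{\sigma,F}$ is the inclusion and $j(\A_F(\tau))\subseteq\B_\sigma(\tau\cap\sigma)$ for all $\tau\subseteq F$. Suppose that an automorphism $\gamma$ of $\B(\sigma)$ fixes $\B_\sigma(\tau)$ pointwise for all $\tau\subsetneq\sigma$. As $k\ge2$, it fixes the vertices of $j(\A(F))$, so it permutes this set. Thus:
\begin{enumerate}
\item[$(*)$] $j^{-1}\gamma j$ is an automorphism of $\A(F)$ that acts as $\gamma$ on the face $\sigma$ and fixes every other face with at most $k$ vertices.
\end{enumerate}

Suppose that maps $h_\tau$ witness the $(k-1)$-consistency of $\B$. For each $\sigma$ with $k$ elements, choose one $F_0\supset\sigma$ with $d$ elements and put $h_\sigma=h_{F_0}\circ\B_{\sigma,F_0}$. For any other such $F$, the maps $h_\sigma$ and $h_F\circ\B_{\sigma,F}$ agree on the proper faces of $\sigma$, and so have the same image. Hence $h_\sigma=h_F\circ\B_{\sigma,F}\circ\gamma$ for some $\gamma$ as above. Compose the restriction of $h_F$ to $\A(F)$ with the automorphisms given by $(*)$, one for each $\sigma\subset F$ with $k$ elements. The resulting maps witness the $k$-consistency of $\A$, a contradiction.
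\end{proof}

\begin{theorem}\label{hypergraph}
$T$ fails $n$-existence over some model if and only if $T$ has a generic $K_n$-free hypergraph.
\end{theorem}

\begin{proof}
Suppose that $n$-existence fails over a model. By Lemmas~\ref{inconsistent} and~\ref{descend}, there is a problem $\A$ over a model $M$ that is not $1$-consistent. Enlarge its vertices to models, and enumerate their real parts. The types over $M$ of the vertices of the faces $F$, for $|F|=d$, are then jointly inconsistent. So they contain jointly inconsistent formulas $\phi_F(x^i:i\in F)$.

Consider tuples $y=(y^0,\dots,y^d)$, where $y^i$ has the sort of $x^i$. Let $\phi(y_1,\dots,y_d)$ say that the $y_l$ are distinct and that, for every injection $e:\{1,\dots,d\}\to n$ with image $F$, the formula $\phi_F$ holds when $x^{e(l)}=y_l^{e(l)}$ for all $l$. This defines a $d$-uniform hypergraph. It has no clique $y_0,\dots,y_d$, since the tuples $x^i=y_i^i$ would satisfy every $\phi_F$.

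Let $H$ be a finite $K_n$-free hypergraph. Define a complex $K$ on $H\times n$. Its faces are the sets on which both projections are injective, and whose projection to $H$ is an edge or has fewer than $d$ elements. Pull $\A$ back along the projection to $n$. Since $H$ is $K_n$-free, Theorem~\ref{flag} realizes this system. We obtain tuples $y_h$, for $h\in H$, such that $\phi$ holds on all edges of $H$; a dummy coordinate makes the $y_h$ distinct. To make the embedding induced, first enlarge $H$ as follows. For each non-edge $\sigma$, add a new vertex that forms an edge with every $(d-1)$-element subset of $\sigma$. The larger hypergraph is still $K_n$-free. If $\phi$ holds on all its edges, then $\phi$ must fail on each $\sigma$.

Conversely, let $\phi$ define a generic $K_n$-free hypergraph. Name its parameters and add Skolem functions. The finite ordered $K_n$-free $d$-uniform hypergraphs form a Ramsey class \cite{NR}. By \cite{Sc} and compactness, for every ordered $K_n$-free hypergraph $H$ there is therefore a family $(b_h)_{h\in H}$ such that $\phi$ holds exactly on the edges, and the type of a subtuple in the expanded language depends only on the quantifier-free type of its indices. Take $H=\omega+I_1+\dots+I_d$, where each $I_j$ has order type $\omega$ and the edges are the transversals of $I_1,\dots,I_d$. Let $M$ be the Skolem hull of the initial part $\omega$, and put $c_j=b_{\min I_j}$.

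The sequence indexed by $\omega+I_j$ is indiscernible. Hence each term indexed in $I_j$ has a type over $M$ and the later terms of $I_j$ that is finitely satisfiable in $M$. Thus $I_j$ indexes an $M$-independent sequence. This sequence is indiscernible over $Mc_{j+1}\dots c_d$, so $c_j$ is independent from $c_{j+1}\dots c_d$ over $M$.

For $u\subsetneq n$ put $\A(u)=\bdd(Mc_1\dots c_{|u|})$. An inclusion $u\subsetneq u'$ gives an increasing map $\{1,\dots,|u|\}\to\{1,\dots,|u'|\}$, and so an elementary map between the Skolem hulls over $M$. These hulls are models, so we get commuting maps between the bounded closures. This defines an $n$-problem over $M$. A solution would be a clique on $n$ vertices.
\end{proof}

\section{Problems that do not lift to a model}

\begin{definition}
A system \emph{lifts} if it has a cone whose apex is a model.
\end{definition}

Every realizable system lifts. If a problem lifts, then localizing at the apex gives a problem over a model, and any solution of that problem restricts to a solution of the original one. We now describe the obstruction to lifting.

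\subsection{Cocycles}

\begin{definition}
A \emph{frame} over $A$ is a functor from the linear orders with fewer than $d$ elements, with strictly increasing maps, to closed sets, which gives a system over $A$ on each such order. We write $E_k$ for its value on a $k$-element order.

A frame determines a $d$-problem; let $F$ be the compact space of its solutions. A tuple $\bar p=(p_0,\dots,p_d)\in F^n$ determines an $n$-problem, with $p_i$ on the face $n\setminus i$. For a map $f$ from $F$ to an abelian group, put $\delta f(\bar p)=\sum_i(-1)^if(p_i)$. We call $f$ a \emph{cocycle over $A$} if $\delta f(\bar p)=0$ whenever $\bar p$ has a solution.
\end{definition}

\begin{lemma}\label{framecone}
Fix a frame. If $\bar p\in F^n$ lifts, then it has a cone in which, with the apex placed last, all faces with fewer than $d$ vertices are given by the frame. Consequently:
\begin{enumerate}
\item every cocycle satisfies $\delta f(\bar p)=0$ when $\bar p$ lifts;
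\item if $E_1$ is a model, then the tuples that lift form a closed subset of $F^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cone on $\bar p$ whose apex $c$ is a model. Add a vertex $v$, with the faces $v\cup\tau$ given by the frame for $|\tau|\le d-2$. Fill the faces $c\cup v\cup\tau$ by Lemma~\ref{basic}(1). In the localization at $c$, Lemma~\ref{cone} extends $v$ to a cone on the whole problem. Forgetting $c$ gives the required cone.

Such a cone assigns an element of $F$ to each $d$-element subset of $n\cup v$, and every $n$-element subset containing $v$ carries a solvable problem. So (1) follows from $\delta\delta f=0$. If $E_1$ is a model, then the existence of such an assignment is equivalent to lifting. The solvable tuples form a closed set, so (2) follows by compactness.
\end{proof}

\begin{lemma}\label{star}
Let $\A$ be a system over $A$ on the complex of all subsets of $V$ with at most $d$ elements. Let $i\in V$, and suppose that $\A(i)$ is a model. If $\A\restriction\partial(\sigma\cup i)$ lifts for every $d$-element set $\sigma\subseteq V\setminus i$, then $\A$ lifts.
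\end{lemma}

\begin{proof}
For each $\sigma$, choose a cone on $\partial(\sigma\cup i)$ whose apex $c_\sigma$ is a model $N_\sigma$. Localize at $i$. We get a system over a model on $\lk(i)\cup\bigcup_\sigma c_\sigma*\partial\sigma$. This complex has rank at most $d$. Each face with $d$ vertices contains exactly one apex, so the complex contains no $\partial s$ with $|s|=n$. By Theorem~\ref{flag} the system is realizable. In a realization, group the apexes $c_\sigma$ and enlarge the resulting vertex to a model $N$. This gives a cone with apex $N$ on all faces of $\A$ that contain $i$, and on their subfaces. It extends the given cone on each $i*\partial\sigma$.

Add a new vertex $v$ which is a model, independent from $N$ over $A$. Working over $N$, fill the faces $v\cup\tau$ for $\tau\subseteq V$ with $|\tau|<d$, using free solutions when $|\tau|=d-1$. We claim that, after we forget $N$, the problem on $\partial(v\cup\sigma)$ has a solution for each $d$-element set $\sigma\subseteq V$. This will give the required cone.

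If $i\in\sigma$, then the problem is defined over $N$ and has a free face there, so it has a solution. If $i\notin\sigma$, then it is defined over $N_\sigma$, with the face $\sigma$ supplied by the cone $c_\sigma$. Choose $j\in\sigma$ and put $\rho=v\cup(\sigma\setminus j)$. Over the model $N_\sigma$, both $j$ and $N$ are apexes of cones on $\partial\rho$. By Proposition~\ref{sphere} these cones have a common realization, so the cone $j$ extends to a cone on $\partial\rho$ over $N$. That cone is compatible with the free face $\rho$. The resulting solution restricts to the one we need.
\end{proof}

\subsection{The obstruction group}

We use two facts from simplicial homotopy theory. A semi-simplicial set satisfying the Kan condition admits degeneracies that make it a Kan complex \cite[Theorem~5.7]{RS}. The second fact is the homotopy addition theorem \cite[III.3]{GJ}. Let $m\ge2$, and let $p_0,\dots,p_{m+1}$ be $m$-simplices of a pointed Kan complex, all of whose faces are at the base point. Then they are the faces of an $(m+1)$-simplex if and only if $\sum_i(-1)^i[p_i]=0$ in $\pi_m$.

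\begin{theorem}\label{cocycle}
Let $A$ be closed and let $E\supseteq A$ be a model. There are a frame over $A$ with $E_1=E$, a compact Hausdorff abelian group $\Gamma$, and a continuous surjective cocycle $f:F\to\Gamma$ such that:
\begin{enumerate}
\item a tuple $\bar p\in F^n$ lifts if and only if $\delta f(\bar p)=0$;
\item $\Gamma=0$ if and only if every $n$-problem over $A$ whose vertices are isomorphic to $E$ over $A$ lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose sets $X_k$ of systems on the ordered $k$-element simplex, for $1\le k\le d$. Let $X_1=\{E\}$. For each $k$-problem whose faces have already been chosen, put into $X_k$ one solution from each isomorphism class over that problem. Any system of rank at most $d$ with ordered vertices isomorphic to $E$ is isomorphic to one whose faces all lie in these sets.

Let $Y_m$ be the set of those systems on the subsets of $\{0,\dots,m\}$ with at most $d$ elements that lift and have all their faces in the sets $X_k$. With restriction as face maps, $Y$ is a semi-simplicial set. It satisfies the Kan condition. Indeed, consider a horn with vertices $0,\dots,m$, consisting of the faces that contain $i$. For $m\le d$ it is realizable by Lemma~\ref{basic}(1) and (3), so it has a filler. For $m>d$ it determines the system on all sets with at most $d$ elements, and this system lifts by Lemma~\ref{star}.

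Choose degeneracies for $Y$. Every boundary of an $m$-simplex with $m<d$ has a filler, so $Y$ is $(d-2)$-connected. The degeneracies of the unique vertex give a frame with $E_1=E$. Its space $F$ is the set of $(d-1)$-simplices with all faces at the base point. Put $\Gamma=\pi_{d-1}(Y)$ and let $f(p)$ be the class of $p$. Then $f$ is surjective, and (1) is the homotopy addition theorem. In particular $f$ is a cocycle. The group $\Gamma$ is trivial if and only if every boundary of a $d$-simplex in $Y$ has a filler, which is (2).

Let $Z\subseteq F^n$ be the set of tuples that lift; it is closed by Lemma~\ref{framecone}. Let $o\in F$ be the simplex at the base point. Then $f(p)=f(q)$ if and only if $(p,q,o,\dots,o)\in Z$. So $\Gamma$ is compact Hausdorff in the quotient topology. Also $f(r)=f(q)-f(p)$ if and only if $(p,q,r,o,\dots,o)\in Z$. Thus subtraction has a closed graph, and is continuous.
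\end{proof}

\begin{corollary}\label{lifting}
The following are equivalent for a closed set $A$:
\begin{enumerate}
\item every $n$-problem over $A$ lifts;
\item every cocycle over $A$ is constant;
\item every continuous cocycle over $A$ with values in a compact abelian group is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (1), Lemma~\ref{framecone} gives $\delta f(\bar p)=0$ for all $\bar p$. Varying $p_0$ shows that $f$ is constant, so (2) holds. Clearly (2) implies (3). Suppose that some problem does not lift. Take a model $E$ containing a copy over $A$ of each of its vertices, and enlarge every vertex to a copy of $E$. The enlarged problem does not lift either, so the group $\Gamma$ of Theorem~\ref{cocycle} is nontrivial and (3) fails.
\end{proof}

\section{Groupoids and the dichotomy}

Until Corollary~\ref{main}, we take $n=4$. Thus $T$ is an arbitrary simple theory.

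\begin{definition}
An \emph{abelian groupoid over $A$} consists of a connected groupoid $\G$, a bounded abelian group $\Gamma$, and an action of $\Gamma$ on the morphisms, all hyperdefinable over $A$. The action must be regular on each set $\mor(a,b)$ and satisfy
\[
(g+m')\circ m=m'\circ(g+m)=g+(m'\circ m).
\]
We call $\Gamma$ the \emph{binding group}. The groupoid is \emph{eliminable} if there is a family of $\Gamma$-torsors $S_a$, indexed by the objects, with a $\Gamma$-equivariant action $\mor(a,b)\times S_a\to S_b$ of $\G$, all hyperdefinable over $A$.
\end{definition}

The binding group is identified with every group $\mor(a,a)$, and it is compact in the logic topology. If $A$ is closed, then its elements lie in $A$. Eliminability says that we can adjoin an $A$-invariant object $*$ with $\mor(*,a)=S_a$, so that $\G$ is hyperdefinably equivalent to the group $\Gamma$. This is the hyperdefinable form of the notion in \cite{Hr}.

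Given a frame over $A$, we form a two-dimensional complex $\K$ inside $\C^{heq}$. Its \emph{vertices} are the realizations of $\tp(E_1/A)$, for a fixed enumeration of $E_1$. Its \emph{edges} are the realizations of $\tp(E_2/A)$. The two maps $E_1\to E_2$ give each edge a source and a target. A \emph{triangle} consists of edges $\ep_{ij}:a_i\to a_j$, for $0\le i<j\le2$, between independent vertices. Its boundary is $\ep_{12}-\ep_{02}+\ep_{01}$, and its type is an element of $F$.

\begin{lemma}\label{disc}
Any vertices $a,b$ of $\K$ are joined by a walk of the form $a\to w\to u\leftarrow w'\leftarrow b$. Every closed walk bounds a disc of triangles whose shape depends only on the length of the walk and the directions of its edges.
\end{lemma}

\begin{proof}
By the Independence Theorem and extension, any finite independent family of vertices has edges to a common new vertex. The new vertex can be taken independent from any given set, and below each one is independent from everything chosen before it.

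For the first statement, choose edges $a\to w$ and $b\to w'$, and then choose $u$. For the second, let the walk pass through the vertices $a_i$, indexed cyclically. Choose edges $a_i\to w_i$. Then choose $u_i$ with edges from the independent vertices $a_i,a_{i+1},w_i,w_{i+1}$. Finally choose $v$ with edges from all the $w_i$ and $u_i$. The disc consists of the triangles $a_ia_{i+1}u_i$, $a_iw_iu_i$, $a_{i+1}w_{i+1}u_i$, $w_iu_iv$, and $w_{i+1}u_iv$.
\end{proof}

As in \cite{GK}, our morphisms will be equivalence classes of paths. Here the paths also carry an element of $\Gamma$.

\begin{theorem}\label{groupoid}
Let $A$ be closed. Every $4$-problem over $A$ lifts if and only if every abelian groupoid over $A$ is eliminable.
\end{theorem}

\begin{proof}
Suppose that some problem does not lift. As in Corollary~\ref{lifting}, take a frame and a cocycle $f:F\to\Gamma$ from Theorem~\ref{cocycle} with $\Gamma\ne0$. Since $f$ is continuous and surjective, $\Gamma$ is hyperdefinable over $A$ as a quotient of the set of triangles. Extend $f$ linearly to the $2$-chains of $\K$.

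We claim that $f(D)=0$ for every $2$-cycle $D$. Taking types gives a map from $\K$ to the Kan complex $Y$ in the proof of Theorem~\ref{cocycle}. Under the Hurewicz isomorphism $H_2(Y)\cong\Gamma$, the image of $D$ has class $f(D)$. Choose a copy $w$ of $E_1$ independent from the vertices of $D$. For each vertex and then each edge $\ep$ of $D$, identify $\bdd(\ep w)$ with a chosen simplex of $Y$, compatibly with its faces. Each triangle of $D$ now gives a solvable $4$-problem. So the map to $Y$ extends to the cone over the support of $D$, and the image of $D$ is a boundary. This proves the claim.

Let the objects of $\G$ be the vertices of $\K$. A morphism from $a$ to $b$ is a pair $(c,g)$, where $c$ is a $1$-chain with $\partial c=b-a$ and $g\in\Gamma$, subject to the relations
\[
(c+\partial D,\,g)=(c,\,g+f(D)).
\]
Composition is addition. By Lemma~\ref{disc} and the claim, each $\mor(a,b)$ is a $\Gamma$-torsor. Every morphism is represented by a walk of length four as in that lemma, together with an element of $\Gamma$. Equality and composition of such representatives are witnessed by discs of fixed shapes, so they are type-definable. Hence $\G$ is an abelian groupoid over $A$.

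Suppose that torsors $S_a$ eliminate $\G$. Each $S_a$ is bounded over $a$, and $a$ enumerates a closed set. So we can choose $s_a\in S_a$ for one vertex $a$ and transport the choice to all vertices by automorphisms over $A$. For an edge $\ep:a\to b$, write $(\ep,0)\cdot s_a=g+s_b$. All edges are conjugate over $A$, so $g$ does not depend on $\ep$. In a triangle of type $p$ we have
\[
(\ep_{12},0)\circ(\ep_{01},0)=f(p)+(\ep_{02},0),
\]
which gives $f(p)=g$. Thus $f$ is constant, contradicting $\Gamma\ne0$.

Conversely, suppose that every problem lifts, and let $\G$ be an abelian groupoid over $A$. Choose an object $o$, and a frame with $E_1=\bdd(Ao)$. Each vertex $a$ of $\K$ carries an object $o_a$, its copy of $o$. The morphisms between the two copies of $o$ in $E_2$ are bounded over them, so they lie in $E_2$. Choose one such morphism $m$. Then every edge $\ep:a\to b$ carries a morphism $m_\ep:o_a\to o_b$.

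For a triangle of type $p$, define $f(p)\in\Gamma$ by $m_{\ep_{12}}\circ m_{\ep_{01}}=f(p)+m_{\ep_{02}}$. By associativity $f$ is a cocycle, so it has a constant value $g$ by Corollary~\ref{lifting}. Replacing $m$ by $-g+m$, we may assume that $f=0$. By Lemma~\ref{disc}, all walks from $a$ to $a'$ now compose to the same morphism $\theta_{aa'}:o_a\to o_{a'}$, and this morphism is type-definable uniformly in $a,a'$.

For an object $b$, let $S_b$ be the set of pairs $(a,\psi)$ with $a$ a vertex and $\psi\in\mor(o_a,b)$, where $(a',\psi)$ is identified with $(a,\psi\circ\theta_{aa'})$. This is a hyperdefinable family of $\Gamma$-torsors on which $\G$ acts by composition. So $\G$ is eliminable.
\end{proof}

\begin{corollary}\label{main}
Let $T$ be a simple theory.
\begin{enumerate}
\item $T$ fails $4$-existence if and only if it has a generic tetrahedron-free hypergraph or a non-eliminable abelian groupoid over a closed set.
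\item Let $n\ge4$, and suppose that $T$ has $k$-existence for all $k<n$. Then $T$ fails $n$-existence if and only if it has a generic $K_n$-free hypergraph or a nonconstant continuous cocycle, over a closed set, with values in a compact abelian group.
\end{enumerate}
In each case, an unsolvable problem that lifts gives the first alternative, and a problem that does not lift gives the second.
\end{corollary}

\begin{proof}
The theory has $n$-existence if and only if every $n$-problem lifts and every $n$-problem over a model has a solution. Apply Theorem~\ref{hypergraph}, Corollary~\ref{lifting}, and Theorem~\ref{groupoid}.
\end{proof}

\section{Examples}

The first two examples show that neither alternative in Corollary~\ref{main}(1) implies the other.

\subsection{A hypergraph without a groupoid}

The generic tetrahedron-free hypergraph fails $4$-existence over models. Each of its closed sets is the definable closure of its real part, and independence is disjointness over the base. Any problem can therefore be coned by amalgamating its faces freely with a model over the base. So every problem lifts, and every abelian groupoid over a closed set is eliminable.

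\subsection{A groupoid without algebraicity}

In the random graph, let $R(a,b,c)\in\mathbb Z/2$ be the parity of the number of edges among $a,b,c$, with value $0$ if two of them coincide. Let $T$ be the theory of $R$, the generic two-graph. After one point is named, $R$ is interdefinable with a random graph on the other points. So $T$ has $4$-existence over models, and $\bdd(a)=\dcl(a)$ for each point $a$.

Take the points as objects, let $\mor(a,b)$ consist of the triples $(a,b,i)$ with $i\in\mathbb Z/2$, and put
\[
(b,c,j)\circ(a,b,i)=(a,c,\ i+j+R(a,b,c)).
\]
This is a definable abelian groupoid. If it were eliminable, we could choose $s_a\in S_a$ invariantly. All pairs of distinct points are conjugate, so the argument of Theorem~\ref{groupoid} would make $R$ constant on triples of distinct points. Hence the groupoid is not eliminable.

Here every morphism is definable from its endpoints, so the groupoid does not arise from a failure of $B(3)$. In the other direction, the first example in \cite[Section~5]{GKK} fails $B(3)$ and has $4$-existence, so all its abelian groupoids over closed sets are eliminable. Thus, outside stability, non-eliminable groupoids correspond to the failure of lifting and not to the failure of $B(3)$.

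\subsection{The binding group}

In the two-graph, and in the stable examples of \cite{GK}, the groupoid is definable and its binding group is finite. Theorem~\ref{groupoid} gives only a hyperdefinable groupoid with compact binding group. We do not know whether elimination of hyperimaginaries forces the group $\Gamma$ of Theorem~\ref{cocycle} to be profinite.

\end{document}
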